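\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\scal}[1]{\langle #1 \rangle}
\newcommand{\setR}{\mathbb R}
\newcommand{\setC}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\tA}{\widetilde{\mathcal A}}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\G}{\mathcal G}
\renewcommand{\H}{\mathcal H}
\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathcal M}
\newcommand{\hM}{\widehat{\mathcal M}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{\bf The algebraic causal order of noncommutative spacetimes}
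\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Franco and Eckstein proved that their causal cone recovers the causal relation between the points of a globally hyperbolic manifold. We extend this theorem to the product of a stably causal spacetime with an arbitrary unital spectral triple. The order between localised states is decided by comparing the proper time with an internal distance built from the Dirac operator. For almost commutative geometries with arbitrary gauge and scalar fields we determine the order on the whole space of states: it is generated by the solutions of the Dirac equation, and in general not by curves. Stable causality is necessary for the cone to exist. For a general Lorentzian spectral triple we give a necessary and sufficient condition for an analogous description.
\end{abstract}

\section{Introduction}

In Lorentzian noncommutative geometry, causality is encoded by the cone of Hermitian elements $a$ satisfying $\J[D,a]\le 0$, where $D$ is the Dirac operator and $\J$ the fundamental symmetry. A state precedes another one if it gives a smaller or equal value to each element of the cone. This definition is due to Franco and Eckstein, whose main theorem \cite[Theorem 7]{FE13} identifies the resulting order with the usual one on the points of a complete globally hyperbolic manifold.

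The commutative case is now well understood. Minguzzi's results on temporal functions \cite{Min10,Min19} extend the theorem to stably causal spacetimes, with the relation $K$ of Sorkin and Woolgar \cite{SW} in place of the causal relation. Probability measures were treated by Eckstein and Miller \cite{EM,Mil}. In the noncommutative case the order has been computed for particular states in particular models. The closest results concern the product of the Minkowski plane with $M_2(\setC)$ \cite{FE14}, two-sheeted spacetimes of dimension $2$ and $4$ \cite{FE15}, and coherent states of the Moyal plane \cite{FW}. We know of no earlier description for a general internal space, even a finite one, nor for arbitrary states of a noncommutative model.

This paper provides both. For the product of a stably causal spacetime with any unital spectral triple $F$, we prove that
\[
\omega_{p,\varphi}\preceq\omega_{q,\psi}\quad\Longleftrightarrow\quad \varrho_F(\varphi,\psi)\le \ell(p,q),
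\]
unless both sides of the inequality are $+\infty$. Here $\varphi,\psi$ are arbitrary internal states, $\ell$ is the proper time, and $\varrho_F$ is a distance which dominates that of Connes. The exceptional case does not occur on globally hyperbolic manifolds, and we also settle it when $F$ is finite. For $F=\setC$ we recover \cite[Theorem 7]{FE13}. For two points we obtain the formula of \cite{FE15} in all dimensions, as expected there.

Criteria based on curves fail in the presence of gauge fields, and for states which are not localised. We therefore prove a second theorem, valid for all states of all almost commutative geometries: $\preceq$ is the smallest closed transitive relation which allows a part of a state to propagate by the Dirac equation. It is known that Dirac evolution is causal \cite{EM2,EFM}. The new point is that it generates the whole order.

Section \ref{sec:setup} describes the geometries and their causal cones. Section \ref{sec:prod} treats products, and Section \ref{sec:all} treats arbitrary states. In Section \ref{sec:gen} we determine exactly when the second theorem has an analogue for an abstract Lorentzian spectral triple. A smoothing lemma is proved in the Appendix.

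\section{Lorentzian spectral triples and causal cones}\label{sec:setup}

Throughout, $(\M,g)$ is a smooth connected time-oriented Lorentzian spin manifold of dimension $n\ge2$ and signature $(-,+,\dots,+)$. A function is \emph{causal} if it does not decrease along future directed causal curves. It is \emph{temporal} if it is smooth and its differential is positive on future directed causal vectors. We write $J$ for the causal relation, and $K$ for the smallest closed transitive relation containing $J$. A continuous function which does not decrease along timelike curves is monotone for $J$, hence for $K$. We use the following known result.

\begin{thm}[{\cite{BS}, \cite[Theorems 7, 9, 10]{Min10}, \cite{Min19}}]\label{known}
A spacetime is stably causal if and only if $K$ is antisymmetric, if and only if it has a temporal function. In that case $(p,q)\in K$ if and only if $t(p)\le t(q)$ for every temporal function $t$.
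\end{thm}

Following Minguzzi's product trick \cite{Min19}, let $\hM=\M\times\setR$ with the metric $g+dz^2$, and let $\widehat K$ be its relation $K$. A temporal function on $\M$ is temporal on $\hM$, so $\hM$ is stably causal when $\M$ is. We define the \emph{proper time} by
\[
\ell(p,q)=\sup\{r\ge0 : ((p,0),(q,r))\in\widehat K\},\qquad \sup\emptyset=-\infty .
\]
A continuous map which preserves $J$ preserves $K$. We apply this to the inclusion $\M\to\hM$, to the projection, and to the maps $(x,z)\mapsto(x,\lambda z+\mu)$ with $|\lambda|\le1$. It follows that $\ell(p,q)\ge0$ exactly when $(p,q)\in K$, and that
\begin{equation}\label{Khat}
((p,z),(q,z'))\in\widehat K\quad\Longleftrightarrow\quad |z'-z|\le\ell(p,q).
\end{equation}
If $\M$ is globally hyperbolic, then $J$ is closed, and the Lorentzian distance $d$ is finite, continuous and attained \cite{Beem}. The causal relation of $\hM$ is then given by $(p,q)\in J$ and $|z'-z|\le d(p,q)$, and is closed. In this case $K=J$, and $\ell=d$ on $J$.

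Let $S$ be the spinor bundle, $c$ the Clifford action and $\gamma$ the chirality. If $n$ is odd, we take two copies of the spinor bundle with opposite Clifford actions and let $\gamma$ exchange them. We fix a future unit timelike field $e_0$ and complete it to local orthonormal frames $(e_\mu)$, with dual frames $(e^\mu)$. As in \cite{FE13}, $\gamma^\mu=c(e^\mu)$ and $\J=i\gamma^0$. Put
\[
\sigma(\xi)=-\gamma^0c(\xi)=\xi_0+\sum_{j\ge1}\xi_j\alpha^j,\qquad \alpha^j=-\gamma^0\gamma^j,\qquad \beta=-\gamma^0\gamma .
\]
The matrices $\alpha^1,\dots,\alpha^{n-1},\beta$ are anticommuting Hermitian involutions.

\begin{defn}
We consider the operator $D=-i\gamma^\mu\nabla_{e_\mu}+\gamma\otimes\Phi$ on sections of $S\otimes E$, and an algebra $\B$, in two situations.
\begin{itemize}
\item \emph{Products.} $F=(\A_F,\H_F,D_F)$ is a unital spectral triple of any dimension, $E=\M\times\H_F$ has the trivial connection, and $\Phi=D_F$. The algebra $\B$ is the algebraic tensor product of the bounded smooth functions with $\A_F$.
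\item \emph{Almost commutative geometries.} $E$ is a Hermitian bundle of finite rank $N$ with any metric connection, and $\Phi$ is any smooth Hermitian section of $\End E$. The algebra $\B$ consists of the bounded smooth sections of a smooth bundle $\mathfrak A\subset\End E$ of unital $*$-subalgebras.
\end{itemize}
In both cases $\A$ denotes the compactly supported elements of $\B$.
\end{defn}

With $P=-\J D$ we have
\[
\delta(a):=-\J[D,a]=[P,a]=\sum_\mu\sigma(e^\mu)\otimes\nabla_{e_\mu}a+\beta\otimes i[\Phi,a].
\]
A Hermitian $a\in\B$ is \emph{causal} if $\delta(a)\ge0$ at every point. This is axiom $(f)$ of \cite[Definition 4]{FE13}, tested on compactly supported spinors. The first part of the next lemma is the computation of \cite{FE13}, in the short form given by Besnard \cite{Bes}.

\begin{lemma}\label{cliff}
The matrix $\sigma(\xi)+\zeta\beta$ is positive semi-definite (resp.\ definite) if and only if the covector $(\xi,\zeta)$ is non-negative (resp.\ positive) on the future causal vectors of $\hM$. Every causal element $a$ satisfies
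\begin{equation}\label{curve}
\nabla_ua+w\,i[\Phi,a]\ge0\qquad\text{for all future causal }(u,w)\in T\hM .
\end{equation}
\end{lemma}

\begin{proof}
The eigenvalues of $\sigma(\xi)+\zeta\beta$ are $\xi_0\pm(\sum_j\xi_j^2+\zeta^2)^{1/2}$, which gives the first claim. For the same reason $\Pi=(u^0+\sum_ju^j\alpha^j+w\beta)/\dim S_x$ is positive semi-definite. The partial trace of $(\Pi\otimes1)\delta(a)$ over $S_x$ is therefore positive semi-definite, and it equals the left side of \eqref{curve}.
\end{proof}

A causal cone must also span a dense subspace of a unitisation of $\A$ (axiom $(e)$ of \cite{FE13}). There is a natural choice of unitisation.

\begin{defn}
Let $\tA$ be the set of $a\in\B$ for which some bounded smooth causal function $f$ satisfies, at every point $x$,
\begin{equation}\label{dom}
|\scal{v,\delta(a)v'}|^2\le\scal{v,\sigma(df)v}\scal{v',\sigma(df)v'}\qquad(v,v'\in S_x\otimes E_x).
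\end{equation}
Let $\C$ be the set of causal elements of $\tA$. For states $\omega,\omega'\in S(\tA)$ we write $\omega\preceq\omega'$ if $\omega(a)\le\omega'(a)$ for all $a\in\C$.
\end{defn}

For Hermitian $a$, condition \eqref{dom} means $-\sigma(df)\le\delta(a)\le\sigma(df)$.

\begin{prop}\label{cone}
$\tA$ is a unital $*$-algebra spanned by $\C$. If $E$ has finite rank, $\C$ contains every causal element of $\B$. If $\M$ is stably causal, then $\A$ is an ideal of $\tA$ and $\C$ is a causal cone. Otherwise no unitisation of $\A$ inside $\B$ has a causal cone.
\end{prop}

\begin{proof}
Suppose that $f_a,f_b$ satisfy \eqref{dom} for $a,b$. Then $f_a$ does so for $a^*$, and $f_a+f_b$ for $a+b$. Also $\|b\|f_a+\|a\|f_b$ does so for $ab$, because $\delta$ is a derivation and $\B$ commutes with $\sigma$. A Hermitian $a\in\tA$ is the difference of $a+f_a\in\C$ and $f_a\in\C$.

A positive matrix $X$ on $S_x\otimes\setC^N$ satisfies $X\le N(\tr_EX)\otimes1$, as one sees by averaging its conjugates under the $N^2$ Weyl unitaries of $\setC^N$. Since $\tr_E\delta(a)=\sigma(d\tr a)$, a causal $a$ satisfies \eqref{dom} with $f=N\tr a$.

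If $\M$ is stably causal, a large multiple of a bounded temporal function satisfies \eqref{dom} for any given $a\in\A$. If not, there are $p\ne q$ which are $K$-related in both directions. Let $\varphi$ be a fixed state of $\A_F$, or the trace in the almost commutative case. By \eqref{curve}, $x\mapsto\varphi(a(x))$ is a causal function for every causal $a$. Hence the functional $a\mapsto\varphi(a(p))-\varphi(a(q))$ vanishes on all causal elements, although it does not vanish on $\A$.
\end{proof}

\begin{remark}
For $F=\setC$, our $\C$ is the cone of all bounded smooth causal functions, as in \cite[Proposition 10]{FE13}. We do not impose the axiom that $[D,a]$ be bounded on $\M$. Unlike the causal condition, it depends on the conformal factor: replacing $D$ by $\Omega^{-1/2}D\Omega^{-1/2}$ divides $\delta$ by $\Omega$, and a suitable $\Omega$ makes any countable family of commutators bounded. On Minkowski spacetime, the function $H$ in Proposition \ref{nec} can be built from linear temporal functions. Theorem \ref{main} then also holds for the smaller cone of elements with bounded derivatives.
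\end{remark}

\section{Causality on product spacetimes}\label{sec:prod}

In this section we consider a product. For $p\in\M$ and $\varphi\in S(\A_F)$ let $\omega_{p,\varphi}(a)=\varphi(a(p))$. Every pure state which does not vanish on $\A$ is of this form. We write $\partial b=i[D_F,b]$ and
\[
\G=\{(b,c) : b,c\in\A_F\text{ Hermitian},\ -c\le\partial b\le c\}.
\]

\begin{defn}
A weak-$*$ continuous path $(\varphi_s)$ in $S(\A_F)$ is \emph{admissible} if
\begin{equation}\label{adm}
|\varphi_t(b)-\varphi_s(b)|\le\int_s^t\varphi_u(c)\,du\qquad\text{for all }s\le t\text{ and }(b,c)\in\G .
\end{equation}
The \emph{internal distance} $\varrho_F(\varphi,\psi)\in[0,+\infty]$ is the infimum of the durations of the admissible paths from $\varphi$ to $\psi$.
\end{defn}

The choice $c=\|\partial b\|1$ shows that $\varrho_F$ dominates Connes' distance $d_F$. Admissible paths can be reversed, concatenated, and prolonged by constant paths, so $\varrho_F$ is an extended metric. On a Riemannian spin manifold, $(b,c)\in\G$ means $c\ge|db|$, and \eqref{adm} says that mass moves with speed at most one. Thus $\varrho_F$ is modelled on the Wasserstein distance of order $\infty$, whereas $d_F$ corresponds to order $1$. Dynamical definitions of transport distances go back to \cite{BB}, and to \cite{CM} in the noncommutative quadratic case.

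A finite value $r=\varrho_F(\varphi,\psi)$ is attained. Indeed, take paths $\varphi^k$ whose durations decrease to $r$, prolonged as constants. The functions $s\mapsto\varphi^k_s(b)$ are $\|\partial b\|$-Lipschitz. Their limits along an ultrafilter are therefore locally uniform, and define an admissible path equal to $\psi$ for $s\ge r$.

Our first main result is the following.

\begin{thm}\label{main}
Let $\M$ be stably causal and let $F$ be a unital spectral triple. Let $p,q\in\M$ and $\varphi,\psi\in S(\A_F)$. Unless $\varrho_F(\varphi,\psi)=\ell(p,q)=+\infty$,
\[
\omega_{p,\varphi}\preceq\omega_{q,\psi}\quad\Longleftrightarrow\quad\varrho_F(\varphi,\psi)\le\ell(p,q).
\]
In particular, if $\M$ is globally hyperbolic, the states are related if and only if $(p,q)\in J$ and $d(p,q)\ge\varrho_F(\varphi,\psi)$.

If $\H_F$ is finite dimensional, then $\varrho_F(\varphi,\psi)$ is finite if and only if $d_F(\varphi,\psi)$ is finite. When they are infinite, the states are unrelated for all $p,q$.
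\end{thm}

The proof occupies the next four statements. We begin with the sufficient condition.

\begin{prop}\label{suff}
Suppose that $r=\varrho_F(\varphi,\psi)$ is finite and $r\le\ell(p,q)$. Then $\varphi(a(p))\le\psi(a(q))$ for every Hermitian $a\in\B$ satisfying \eqref{curve}.
\end{prop}

\begin{proof}
Let $(\varphi_z)_{z\in\setR}$ be admissible with $\varphi_0=\varphi$ and $\varphi_r=\psi$. The function $h(x,z)=\varphi_z(a(x))$ is locally Lipschitz on $\hM$. Consider a smooth future directed timelike curve $(x(\lambda),z(\lambda))$, parametrised by the proper time of $x$, so that $|\dot z|\le1$. Put $b_\lambda=a(x(\lambda))$ and $c_\lambda=db_\lambda/d\lambda$. Condition \eqref{curve} for the vectors $(\dot x,\pm1)$ gives $(b_\lambda,c_\lambda)\in\G$.

The increment of $h$ between $\lambda$ and $\lambda+\varepsilon$ is
\[
\varphi_{z(\lambda+\varepsilon)}(b_{\lambda+\varepsilon}-b_\lambda)+\big(\varphi_{z(\lambda+\varepsilon)}-\varphi_{z(\lambda)}\big)(b_\lambda).
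\]
The first term is $\varepsilon\varphi_{z(\lambda)}(c_\lambda)+o(\varepsilon)$. By \eqref{adm}, the second is at least $-\varepsilon\varphi_{z(\lambda)}(c_\lambda)+o(\varepsilon)$. So $h$ does not decrease along timelike curves, and it is monotone for $\widehat K$. By \eqref{Khat}, $h(p,0)\le h(q,r)$.
\end{proof}

The converse rests on a dual description of $\varrho_F$. All tensor products are algebraic.

\begin{lemma}\label{dual}
Let $r>0$. Suppose that $\varphi(B(0))\le\psi(B(r))$ for every Hermitian $B\in C^1([0,r])\otimes\A_F$ such that
\begin{equation}\label{ramp}
B'(s)\ge\pm\,\partial B(s)\qquad\text{for all }s\in[0,r].
\end{equation}
Then $\varrho_F(\varphi,\psi)\le r$.
\end{lemma}

\begin{proof}
Let $Y$ be the real vector space of pairs of Hermitian elements of $C([0,r])\otimes\A_F$, and let $Y_+$ be the convex cone of pairs with values in $\G$. On the subspace of pairs $(B,B')$ define
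\[
\Lambda(B,B')=\psi(B(r))-\varphi(B(0)).
\]
By hypothesis $\Lambda\ge0$ on the elements of $Y_+$ in this subspace. The subspace contains $y_0=(s\,1,1)$, and for each $y\in Y$ we have $y+\lambda y_0\in Y_+$ for large $\lambda$. By the extension theorem of M.~Riesz, $\Lambda$ extends to a linear functional on $Y$ which is non-negative on $Y_+$.

For Hermitian $b$ and real $f\in C([0,r])$, put $m_b(f)=\Lambda(fb,0)$ and $n_b(f)=\Lambda(0,fb)$. Positivity gives
\begin{equation}\label{mn}
|m_b(f)|\le n_c(f)\qquad\text{for }f\ge0\text{ and }(b,c)\in\G .
\end{equation}
The definition of $\Lambda$ gives
\begin{equation}\label{ibp}
m_b(f)+n_b(f')=f(r)\psi(b)-f(0)\varphi(b)\qquad\text{for }f\in C^1([0,r]).
\end{equation}
Since $(1,0)\in\G$, we have $m_1=0$. Then \eqref{ibp} shows that $n_1$ is Lebesgue measure. Applying \eqref{mn} to $(b,\|\partial b\|1)$ and $(0,\|b\|1\pm b)$, we see that $m_b$ and $n_b$ are measures with bounded densities.

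By \eqref{ibp}, the density of $n_b$ has a Lipschitz representative $s\mapsto\varphi_s(b)$. Its derivative is the density of $m_b$, and $\varphi_0(b)=\varphi(b)$, $\varphi_r(b)=\psi(b)$. Continuous representatives are unique, so each $\varphi_s$ is linear, positive and unital. Finally \eqref{mn} is exactly \eqref{adm}.
\end{proof}

\begin{prop}\label{nec}
If $\omega_{p,\varphi}\preceq\omega_{q,\psi}$, then $\varrho_F(\varphi,\psi)\le\ell(p,q)$.
\end{prop}

\begin{proof}
Bounded temporal functions belong to $\C$, so $\ell(p,q)\ge0$ by Theorem \ref{known}. We may assume that $\ell(p,q)$ is finite. Fix $r>\ell(p,q)$ and $B$ satisfying \eqref{ramp}. By Lemma \ref{dual}, it suffices to prove $\varphi(B(0))\le\psi(B(r))$. We shall construct $a\in\C$ with $a(p)\ge B(0)$ and $a(q)\le B(r)$.

\emph{Step 1: extension of $B$.} We may replace $B$ by $B+\varepsilon s\,1$ and let $\varepsilon\to0$ at the end. Then $B$ has a $C^1$ extension satisfying \eqref{ramp} on some interval $I=[-\kappa,r+\kappa]$ with $\kappa>0$. Let $\chi:I\to[0,1]$ be smooth, equal to $1$ on $[0,r]$ and to $0$ near the ends of $I$. Set
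\[
G(z)=\chi(z)B(z)+\Big(\sup_I\|B\|\int_0^z|\chi'|\Big)1 .
\]
Then $G=B$ on $[0,r]$, and $G'\ge\chi B'\ge\pm\partial G$ on $I$. In particular $G'\ge0$. Moreover $\partial G$ vanishes at the ends of $I$.

\emph{Step 2: a separating function on $\hM$.} Let $X=\{p\}\times[-\kappa,0]$ and $X'=\{q\}\times[r,r+\kappa]$. By \eqref{Khat}, no pair $(x,x')\in X\times X'$ lies in $\widehat K$. Theorem \ref{known} gives a temporal function on $\hM$ which is larger at $x$ than at $x'$. Composing it with a non-decreasing function, we obtain a smooth causal function with values in $[0,1]$, equal to $1$ near $x$ and to $0$ near $x'$. By compactness, a finite product $h_x$ of such functions equals $1$ near $x$ and vanishes on $X'$. For suitable $x_1,\dots,x_k$, the function $H=1-\prod_j(1-h_{x_j})$ is then smooth and causal, has values in $[0,1]$, and equals $1$ on $X$ and $0$ on $X'$.

\emph{Step 3: the causal element.} Define $a\in\B$ by
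\[
a(x)=G(-\kappa)+\int_IH(x,z)\,G'(z)\,dz .
\]
Since $G'\ge0$, we have $a(p)\ge G(0)=B(0)$ and $a(q)\le G(r)=B(r)$. Write $H_z$ for the derivative in $z$ and $d_xH$ for the differential along $\M$. An integration by parts gives
\begin{align*}
\delta(a)&=\int_I\big[\sigma(d_xH)\otimes G'-H_z\,\beta\otimes\partial G\big]\,dz\\
&=\frac12\sum_\pm\int_I\big(\sigma(d_xH)\mp H_z\beta\big)\otimes\big(G'\pm\partial G\big)\,dz .
\end{align*}
The first factors are positive semi-definite by Lemma \ref{cliff}. The second factors lie between $0$ and a constant $C$. Hence $0\le\delta(a)\le C\sigma(df)$, where $f=\int_IH(\cdot,z)\,dz$ is a bounded causal function. So $a\in\C$, and
\[
\varphi(B(0))\le\varphi(a(p))\le\psi(a(q))\le\psi(B(r)).\qedhere
\]
\end{proof}

\begin{prop}
Let $\H_F$ be finite dimensional and $\A_0=\{b\in\A_F:\partial b=0\}$. If $\varphi$ and $\psi$ differ on $\A_0$, then $d_F(\varphi,\psi)=\varrho_F(\varphi,\psi)=+\infty$, and $\omega_{p,\varphi}$, $\omega_{q,\psi}$ are never related. If they agree on $\A_0$, then $\varrho_F(\varphi,\psi)$ is finite.
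\end{prop}

\begin{proof}
For Hermitian $b\in\A_0$, all real multiples of $b$ are constant elements of $\C$. This gives the first claim.

For the second, write $\varphi=\tr(\rho\,\cdot)$, where $\rho\in\A_F$ is positive with support projection $e$. The path
\[
\varphi_s(b)=\frac12\int_{-1}^1\tr\big(\rho\,e^{ivsD_F}b\,e^{-ivsD_F}\big)\,dv
\]
is admissible, as one checks by differentiating. The support $e_1$ of $\varphi_1$ satisfies $(1-e_1)e^{-ivD_F}e=0$ for all $|v|\le1$. Hence $e\le e_1$, and equality forces $e\in\A_0$. After finitely many repetitions we reach a state $\varphi'$ whose support lies in $\A_0$. Admissible paths preserve the values on $\A_0$, so this support is the smallest projection of $\A_0$ on which $\varphi$ equals $1$. The same construction leads from $\psi$ to a state $\psi'$ with the same support, which we now call $e$.

The functional $\theta=\psi'-\varphi'$ vanishes on $\A_0$, so $|\theta(b)|\le C\|\partial b\|$ for some $C$. For $(b,c)\in\G$ we get
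\[
|\theta(b)|=|\theta(ebe)|\le C\|e(\partial b)e\|\le C\|ece\|\le C'\min\{\varphi'(c),\psi'(c)\},
\]
because both states are faithful on $e\A_Fe$. The segment from $\varphi'$ to $\psi'$, traversed in time $C'$, is therefore admissible.
\end{proof}

This proves Theorem \ref{main}. We mention two consequences.

\begin{itemize}
\item Let $\A_F=\setC\oplus\setC$ act on $\H_1\oplus\H_2$, and let $m\neq0$ be the off-diagonal block of $D_F$. Then $(b,c)\in\G$ means $c_1,c_2\ge0$ and $c_1c_2\ge\|m\|^2(b_1-b_2)^2$. A path of states $(\xi,1-\xi)$ is thus admissible exactly when it is Lipschitz with $|\dot\xi|\le2\|m\|\sqrt{\xi(1-\xi)}$ almost everywhere. Hence
\[
\varrho_F(\xi,\xi')=\frac{|\arcsin\sqrt{\xi}-\arcsin\sqrt{\xi'}|}{\|m\|}.
\]
This is the bound of \cite{FE15}, now for every dimension, every mass matrix and every stably causal spacetime.
\item It is suggested in \cite{FE15} that internal states at infinite Connes distance cannot be causally related. For finite $F$, Theorem \ref{main} proves this, and shows that any other pair becomes related after a finite proper time.
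\end{itemize}

\section{Causality between arbitrary states}\label{sec:all}

We now turn to almost commutative geometries with arbitrary connection and scalar field. We first explain what it means for a dynamics to generate an order.

\begin{defn}
Let $A$ be a unital $C^*$-algebra. A \emph{step} is a pair $(\eta,\eta')$ of positive functionals with $\eta(1)=\eta'(1)$. Let $R$ be a non-empty set of steps, stable under multiplication by scalars $\lambda\ge0$. The relation \emph{generated by $R$} is the smallest weak-$*$ closed transitive relation on $S(A)$ containing all pairs of states $(\chi+\eta,\chi+\eta')$ with $\chi\ge0$ and $(\eta,\eta')\in R$.
\end{defn}

Let $U\subset\M$ be open and globally hyperbolic in its own right. Let $t:U\to\setR$ be a Cauchy temporal function \cite{BS}, with level sets $\Sigma_s$ and unit conormal $\nu=dt/|dt|$. The operator $P$ is symmetric hyperbolic. Hence smooth compactly supported data on $\Sigma_s$ determine a unique smooth solution of $D\Psi=0$ on $U$, whose support is compact between any two level sets \cite{Bar}. For sections with such supports, Green's formula reads
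\begin{equation}\label{green}
\Big[\int_{\Sigma_u}\scal{\Psi,\sigma(\nu)\Psi'}\,dA\Big]_{u=s}^{u=s'}=\int_{s<t<s'}\big(\scal{P\Psi,\Psi'}+\scal{\Psi,P\Psi'}\big)\,d\mathrm{vol}.
\end{equation}
A solution $\Psi$ defines positive functionals
\[
\eta^\Psi_s(a)=\int_{\Sigma_s}\scal{\Psi,\sigma(\nu)a\Psi}\,dA ,
\]
all of the same mass by \eqref{green}. The \emph{Dirac steps} are the pairs $(\eta^\Psi_s,\eta^\Psi_{s'})$ with $s\le s'$, for all choices of $U$, $t$ and $\Psi$.

Here is our second main result.

\begin{thm}\label{second}
For every almost commutative geometry over a stably causal spacetime, the causal order $\preceq$ on the whole of $S(\tA)$ is the relation generated by the Dirac steps.
\end{thm}

This parallels the definition of $K$, with Dirac waves in place of causal curves. The proof has three ingredients. The first is the expected multi-utility theorem of Dubra, Maccheroni and Ok \cite{DMO}, whose argument we adapt from probability measures to states.

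\begin{lemma}\label{dmo}
Let $\sqsubseteq$ be generated by $R$, and let $R^\circ$ be the cone of Hermitian $a\in A$ with $\eta(a)\le\eta'(a)$ for all $(\eta,\eta')\in R$. Then $\omega\sqsubseteq\omega'$ if and only if $\omega(a)\le\omega'(a)$ for all $a\in R^\circ$.
\end{lemma}

\begin{proof}
The relation defined by $R^\circ$ is closed and transitive and contains the generating pairs, so it contains $\sqsubseteq$. The same minimality argument shows that, for every state $\chi$ and $\mu\in[0,1]$,
\begin{equation}\label{mix}
\zeta\sqsubseteq\zeta'\quad\Longrightarrow\quad\mu\zeta+(1-\mu)\chi\sqsubseteq\mu\zeta'+(1-\mu)\chi .
\end{equation}
By \eqref{mix} and transitivity, $\Gamma=\{\lambda(\zeta'-\zeta):\lambda\ge0,\ \zeta\sqsubseteq\zeta'\}$ is a convex cone.

We claim that two states with $\omega'-\omega\in\Gamma$ satisfy $\omega\sqsubseteq\omega'$. Write $\omega'-\omega=\lambda(\zeta'-\zeta)$ as above, fix $\varepsilon\in(0,1)$, and put
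\[
\omega_j=(1-\varepsilon)\big(\omega+\tfrac jk(\omega'-\omega)\big)+\varepsilon\zeta,\qquad 0\le j\le k .
\]
Then $\omega_{j+1}-\omega_j=\mu(\zeta'-\zeta)$ with $\mu=(1-\varepsilon)\lambda/k$. For large $k$ we have $\mu\le\varepsilon$, so $\omega_j-\mu\zeta\ge0$, and \eqref{mix} gives $\omega_j\sqsubseteq\omega_{j+1}$. Thus $\omega_0\sqsubseteq\omega_k$, and the claim follows as $\varepsilon\to0$.

By the Jordan decomposition, a Hermitian functional $\theta$ with $\theta(1)=0$ and $\|\theta\|\le2$ is a difference of two states. Hence
\[
\Gamma\cap\{\|\theta\|\le2\}=\{\omega'-\omega:\omega\sqsubseteq\omega'\},
\]
which is weak-$*$ compact. By the Krein--\v Smulian theorem, $\Gamma$ is weak-$*$ closed. So if $\omega\not\sqsubseteq\omega'$, there is a Hermitian $a$ on which all elements of $\Gamma$ are non-negative, and with $\omega'(a)<\omega(a)$. Since $\eta'-\eta\in\Gamma$ for every step in $R$, we have $a\in R^\circ$.
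\end{proof}

For a continuous Hermitian section $a$ of $\mathfrak A$ and a smooth compactly supported spinor $\Xi$, put
\[
Q_a(\Xi)=-2\re\int\scal{P\Xi,a\Xi}\,d\mathrm{vol}.
\]
If $a$ is smooth, then $Q_a(\Xi)=\int\scal{\Xi,\delta(a)\Xi}\,d\mathrm{vol}$ by \eqref{green}. We call $a$ \emph{weakly causal} if each point has a neighbourhood such that $Q_a(\Xi)\ge0$ for all $\Xi$ supported in it.

\begin{lemma}\label{weak}
A bounded continuous Hermitian section $a$ which does not decrease under any Dirac step is weakly causal.
\end{lemma}

\begin{proof}
Every point has a globally hyperbolic neighbourhood $U$. Let $\Xi$ be supported in $U$, let $\Theta=\sigma(dt)^{-1}P\Xi$, and let $\Psi^s$ be the solution equal to $\Xi$ on $\Sigma_s$. The section
\[
W=\Psi^s-\Xi+(t-s)\Theta
\]
vanishes on $\Sigma_s$ and satisfies $PW=(t-s)P\Theta$. Put $w(h)^2=\int_{\Sigma_{s+h}}\scal{W,\sigma(\nu)W}\,dA$. Formula \eqref{green} gives $w(h)^2\le C\int_0^hu\,w(u)\,du$, where $C$ does not depend on $s$ because $\Theta$ has compact support. Hence $w(h)=O(h^2)$ uniformly in $s$.

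Let $k(s)=\int_{\Sigma_s}\scal{\Xi,\sigma(\nu)a\Xi}\,dA$. Since $\sigma(\nu)\Theta=P\Xi/|dt|$, the hypothesis for the step $(\eta^{\Psi^s}_s,\eta^{\Psi^s}_{s+h})$ reads
\[
0\le k(s+h)-k(s)-2h\re\int_{\Sigma_{s+h}}\scal{P\Xi,a\Xi}\frac{dA}{|dt|}+O(h^2).
\]
We integrate over $s$ in a large bounded interval. The terms in $k$ cancel, because $k$ has compact support. As $d\mathrm{vol}=dt\,dA/|dt|$, we obtain $0\le hQ_a(\Xi)+O(h^2)$, and we let $h\downarrow0$.
\end{proof}

The third ingredient is proved in the Appendix.

\begin{lemma}\label{smooth}
If $\M$ is stably causal, every bounded weakly causal section is a uniform limit of elements of $\C$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{second}]
Let $R$ be the set of Dirac steps on the $C^*$-closure of $\tA$. For $a\in\C$, formula \eqref{green} with $\Psi'=a\Psi$ gives
\[
\eta^\Psi_{s'}(a)-\eta^\Psi_s(a)=\int_{s<t<s'}\scal{\Psi,\delta(a)\Psi}\,d\mathrm{vol}\ge0 ,
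\]
so $\C\subset R^\circ$. By Lemmas \ref{weak} and \ref{smooth}, $\C$ is norm dense in $R^\circ$. The two cones define the same relation, and Lemma \ref{dmo} concludes the proof.
\end{proof}

The following examples on the Minkowski plane, with coordinates $(t,x)$, show that waves cannot be replaced by curves.

\begin{example}[Gauge fields]
Take $E=\setC^2$, $\mathfrak A=M_2(\setC)$ and $\Phi=0$. The analogue of Theorem \ref{main} would say that two pure states are related only if parallel transport along a causal curve takes one to the other. This is false. With Pauli matrices $\tau_j$, let
\[
\nabla=d+\tfrac i2\,v(x)\big(k_1(t)\tau_3+k_2(t)\tau_2\big)\,dt .
\]
Here $v$ is smooth with $|v|\le1$ and $v(\pm1)=\pm1$. The smooth functions $k_1,k_2\ge0$ have integral $\pi/2$ and are supported in $(-2,-1)$ and $(1,2)$ respectively. Let $p=(-3,0)$, $o=(0,0)$, $q=(3,0)$, and label internal states by their Bloch vectors.

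Transport along a causal curve from $p$ to $q$ is a rotation about the third axis followed by one about the second, through angles $\theta_1,\theta_2\in[-\pi/2,\pi/2]$. It takes $\varphi=(1,0,0)$ to a vector with first component $\cos\theta_1\cos\theta_2\ge0$, and hence never to $\psi=(-1,0,0)$.

On the other hand, by \eqref{curve} transport along a causal curve respects $\preceq$. The two curves from $p$ to $o$ which stay at $x=\pm1$ for $-2\le t\le-1$ take $\varphi$ to $(0,1,0)$ and $(0,-1,0)$. Averaging gives $\omega_{p,\varphi}\preceq\omega_{o,0}$. Likewise, two curves from $o$ to $q$ take $(0,0,1)$ and $(0,0,-1)$ to $\psi$, so $\omega_{o,0}\preceq\omega_{q,\psi}$. Thus $\omega_{p,\varphi}\preceq\omega_{q,\psi}$.
\end{example}

\begin{example}[Delocalised states]
Take the product with $\A_F=\setC\oplus\setC$ and $D_F=\tau_1$, and let $b=\diag(t+x,t-x)$. On the strip $|x|<1/2$, $b$ satisfies \eqref{curve}: the matrix in \eqref{curve} has diagonal entries $u^0\pm u^1$ and off-diagonal entries of modulus $2|wx|$. But $b$ is not causal where $x\ne0$. Indeed, $\delta(b)=\diag(1+\alpha^1,1-\alpha^1)+\beta\otimes\partial b$, and on the kernel of the first term the second one defines an indefinite form.

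To make $b$ global, let $h$ be bounded and smooth, with $h=0$ on $[-1/4,1/4]$ and $h'>0$ elsewhere. The causal function $f=h(2t+x)+h(2t-x)$ vanishes on the compact set $Z=\{|2t\pm x|\le1/4\}$ and is temporal outside it. Let $\chi$ be compactly supported in the strip and equal to $1$ near $Z$. For large $\lambda$, the element $a=\chi b+\lambda f\in\tA$ satisfies \eqref{curve} everywhere, but it is not causal.

By Theorem \ref{main} and Proposition \ref{suff}, $a$ is monotone on all related pairs of localised states. By Lemma \ref{weak}, some Dirac step decreases it. So $\preceq$ cannot be obtained from the order on localised states by mixtures, compositions and limits.
\end{example}

\section{General Lorentzian spectral triples}\label{sec:gen}

It is natural to ask whether a dynamical description holds for every Lorentzian spectral triple $(\A,\tA,\H,D,\J)$ in the sense of \cite[Definition 1]{FE13}. As usual, $\tA$ is understood to preserve the domain of $D$. Let $\C$ be the cone of all Hermitian $a\in\tA$ with $\J[D,a]\le0$, and let $\preceq$ be the preorder it defines.

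There are no Cauchy surfaces in this setting. However, the axiom $D^*=-\J D\J$ says that $\J D$ is skew-adjoint, so $U_s=e^{s\J D}$ is a unitary group. Let $\sqsubseteq$ be generated by the steps
\[
\big(\scal{\phi,\cdot\,\phi},\ \scal{U_s\phi,\cdot\,U_s\phi}\big),\qquad\phi\in\H,\quad s\ge0 .
\]
Let $\C^0$ be the cone of Hermitian $a$ in the $C^*$-closure of $\tA$ such that $\re\scal{\J D\phi,a\phi}\ge0$ for all $\phi$ in the domain of $D$. Then $\C=\C^0\cap\tA$.

\begin{thm}\label{third}
For every Lorentzian spectral triple, $\sqsubseteq$ is the preorder defined by $\C^0$. It coincides with $\preceq$ if and only if $\C$ is norm dense in $\C^0$. This condition holds for the Moyal--Minkowski triple of \cite[Section 2]{FE13}. It fails for some commutative triples which have a causal cone.
\end{thm}

\begin{proof}
For $\phi$ in the domain of $D$,
\[
\tfrac d{ds}\scal{U_s\phi,aU_s\phi}=2\re\scal{\J DU_s\phi,aU_s\phi}.
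\]
So $R^\circ=\C^0$ for these steps, and Lemma \ref{dmo} gives the first claim. Density clearly implies that the two relations agree. Conversely, suppose that $a\in\C^0$ is not in the closure of $\C$. Then some Hermitian functional $\theta$ is non-negative on $\C$ and negative on $a$. Since $\pm1\in\C$, we have $\theta(1)=0$, so $\theta$ is a positive multiple of a difference of states $\omega'-\omega$. These satisfy $\omega\preceq\omega'$ and $\omega\not\sqsubseteq\omega'$.

In the Moyal case, $\tA$ consists of the smooth functions with all derivatives bounded. Translations act strongly continuously on its $C^*$-closure, and the smooth vectors of this action are exactly $\tA$ \cite[Theorem 7.1]{Rie}. They are implemented by unitaries commuting with $D$ and $\J$, so they preserve $\C^0$. Averaging $a\in\C^0$ over translations, against a smooth positive approximate identity, gives elements of $\C^0\cap\tA$ which converge to $a$.

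For the last claim we take the usual $\H$, $D$, $\J$ of the Minkowski plane. Let $Z\subset[0,1]$ be compact and nowhere dense, of measure $1/2$. Consider the smooth functions $a$ with all derivatives bounded and with $\partial_xa=0$ on $\setR\times Z$. Let $\A$ consist of the compactly supported ones, and let $\tA$ be the span of the causal ones. Then $\tA$ is an algebra, since products of non-negative causal functions are causal. It contains $\A$ as an ideal, since it contains $\arctan t$. So we have a Lorentzian spectral triple with a causal cone.

For $a\in\C$, the derivative of $a$ along the graph $t=|[0,x]\setminus Z|$, $0\le x\le1$, is almost everywhere $\partial_xa+1_{Z^c}\partial_ta\ge0$. Hence $p=(0,0)$ precedes $q=(1/2,1)$ for $\preceq$.

Now choose a smooth $y(x)$ with $y(0)=0$ and $0\le y'\le1/2$, such that $y'$ vanishes exactly on $Z$ and equals $1/2$ near infinity. The algebra $\A$ contains all test functions of $(t,y)$, so it is dense in $C_0(\setR^2)$. Let $h$ have all derivatives bounded, with $h=0$ on $[-2,2]$ and $h'>0$ elsewhere. Let $\chi$ be a test function equal to $1$ near the compact set $\{|t\pm y|\le2\}$, which contains $p$ and $q$. For large $\lambda$ the function
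\[
f=\chi\,(t-x)+\lambda\big(h(t+y)+h(t-y)\big)
\]
is causal and lies in the closure of $\tA$, so $f\in\C^0$. As $f(p)=0>f(q)$, we have $p\not\sqsubseteq q$.
\end{proof}

\section{Outlook}

Theorems \ref{main} and \ref{second} describe the causal order for localised states of general products, and for all states of almost commutative geometries. Theorem \ref{third} shows that the minimal axioms alone do not guarantee a dynamical description: the smooth algebra has to be large enough.

Two questions remain open. Theorem \ref{main} does not decide the case where $F$ is infinite dimensional and both $\varrho_F$ and $\ell$ are $+\infty$. In Theorem \ref{second}, we do not know whether on a globally hyperbolic manifold it suffices to take the closure of the finite chains of Dirac steps once.

\appendix
\section*{Appendix: Smoothing of weakly causal sections}

We prove Lemma \ref{smooth} by Friedrichs' mollifier argument. For scalar time functions, related smoothing results can be found in \cite{CGM,Min19}.

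Let $a$ be bounded and weakly causal. In a small chart, choose an orthonormal frame of $S\otimes E$ and a frame $(b_j)$ of the Hermitian part of $\mathfrak A$, and write $a=\sum_jf_jb_j$. Since $\delta(f_jb_j)=\sigma(df_j)\otimes b_j+f_j\delta(b_j)$, the map $\delta$ acts on $f=(f_j)$ as a first order operator $L$ with smooth matrix coefficients.

For a constant vector $v$ and a real test function $h$, the number $Q_a(hv)$ is the distribution $\scal{v,(Lf)v}$ tested against $h^2\,d\mathrm{vol}$. This is clear for smooth $f$, and extends to continuous $f$ by uniform approximation. Let $k_\epsilon(x)=\epsilon^{-n}k(x/\epsilon)$, where the mollifier $k$ is the square of a test function. Weak causality then gives $(Lf)*k_\epsilon\ge0$.

For a smooth coefficient $C$, the difference $C\partial_\mu(f_j*k_\epsilon)-(C\partial_\mu f_j)*k_\epsilon$ at a point $x$ equals
\[
\int\Big[\big(C(x)-C(y)\big)(\partial_\mu k_\epsilon)(x-y)+\partial_\mu C(y)\,k_\epsilon(x-y)\Big]f_j(y)\,dy .
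\]
The kernel is bounded in $L^1(dy)$, has integral zero, and is supported where $|x-y|=O(\epsilon)$. As $f$ is continuous, the difference tends to zero locally uniformly. The same holds for the terms of order zero. Thus the local mollifications $a^\epsilon=\sum_j(f_j*k_\epsilon)b_j$ satisfy $a^\epsilon\to a$ and $\delta(a^\epsilon)\ge-o(1)$, uniformly on compact subsets of the chart.

Let $(\chi_i)_{i\ge1}$ be a locally finite partition of unity with compact supports in such charts. Let $a_i$ be a mollification of $a$ near the support of $\chi_i$, and put $a'=\sum_i\chi_ia_i$. Since $\sum_id\chi_i=0$,
\[
\delta(a')=\sum_i\big[\chi_i\,\delta(a_i)+\sigma(d\chi_i)\otimes(a_i-a)\big].
\]
Fix $\varepsilon>0$ and a temporal function $T$ with $|T|\le1$. The matrix $\sigma(dT)$ is uniformly positive on the support of each $\chi_i$. We can therefore choose $a_i$ so that $\|a_i-a\|\le\varepsilon$ there, and so that the $i$-th term above is at least $-2^{-i}\varepsilon\,\sigma(dT)$. Then $a'+\varepsilon T$ is smooth, bounded and causal, and lies within $2\varepsilon$ of $a$. It belongs to $\C$ by Proposition \ref{cone}. \qed

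\begin{thebibliography}{99}

\bibitem{FE13}
N. Franco and M. Eckstein, {\it An algebraic formulation of causality for noncommutative geometry}, Class. Quantum Grav. 30 (2013) 135007, arXiv:1212.5171.

\bibitem{Min10}
E. Minguzzi, {\it Time functions as utilities}, Comm. Math. Phys. 298 (2010) 855--868, arXiv:0909.0890.

\bibitem{Min19}
E. Minguzzi, {\it Causality theory for closed cone structures with applications}, Rev. Math. Phys. 31 (2019) 1930001, arXiv:1709.06494; see also arXiv:1711.00076.

\bibitem{SW}
R. D. Sorkin and E. Woolgar, {\it A causal order for spacetimes with $C^0$ Lorentzian metrics: proof of compactness of the space of causal curves}, Class. Quantum Grav. 13 (1996) 1971--1993.

\bibitem{EM}
M. Eckstein and T. Miller, {\it Causality for nonlocal phenomena}, Ann. Henri Poincar\'e 18 (2017) 3049--3096, arXiv:1510.06386.

\bibitem{Mil}
T. Miller, {\it Time functions and $K$-causality between measures}, arXiv:1801.05505.

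\bibitem{FE14}
N. Franco and M. Eckstein, {\it Exploring the causal structures of almost commutative geometries}, SIGMA 10 (2014) 010, arXiv:1310.8225.

\bibitem{FE15}
N. Franco and M. Eckstein, {\it Causality in noncommutative two-sheeted space-times}, J. Geom. Phys. 96 (2015) 42--58, arXiv:1502.04683.

\bibitem{FW}
N. Franco and J.-C. Wallet, {\it Metrics and causality on Moyal planes}, arXiv:1507.06559.

\bibitem{EM2}
M. Eckstein and T. Miller, {\it Causal evolution of wave packets}, Phys. Rev. A 95 (2017) 032106.

\bibitem{EFM}
M. Eckstein, N. Franco and T. Miller, {\it The noncommutative geometry of Zitterbewegung}, arXiv:1610.10083.

\bibitem{BS}
A. N. Bernal and M. S\'anchez, {\it Smoothness of time functions and the metric splitting of globally hyperbolic spacetimes}, Comm. Math. Phys. 257 (2005) 43--50.

\bibitem{Beem}
J. K. Beem, P. E. Ehrlich and K. L. Easley, {\it Global Lorentzian Geometry}, 2nd ed., Marcel Dekker, New York, 1996.

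\bibitem{Bes}
F. Besnard, {\it Two roads to noncommutative causality}, arXiv:1508.01917.

\bibitem{BB}
J.-D. Benamou and Y. Brenier, {\it A computational fluid mechanics solution to the Monge--Kantorovich mass transfer problem}, Numer. Math. 84 (2000) 375--393.

\bibitem{CM}
E. A. Carlen and J. Maas, {\it An analog of the 2-Wasserstein metric in non-commutative probability under which the fermionic Fokker--Planck equation is gradient flow for the entropy}, Comm. Math. Phys. 331 (2014) 887--926.

\bibitem{Bar}
C. B\"ar, {\it Green-hyperbolic operators on globally hyperbolic spacetimes}, Comm. Math. Phys. 333 (2015) 1585--1615.

\bibitem{DMO}
J. Dubra, F. Maccheroni and E. A. Ok, {\it Expected utility theory without the completeness axiom}, J. Econom. Theory 115 (2004) 118--133.

\bibitem{Rie}
M. A. Rieffel, {\it Deformation quantization for actions of $\setR^d$}, Mem. Amer. Math. Soc. 106 (1993), no. 506.

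\bibitem{CGM}
P. T. Chru\'sciel, J. D. E. Grant and E. Minguzzi, {\it On differentiability of volume time functions}, Ann. Henri Poincar\'e 17 (2016) 2801--2824.

\end{thebibliography}
\end{document}
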